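\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Detecting additive and mechanistic gene (G)-environment (E) interaction from cases alone under G-E independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When genetic (G) and environmental (E) risk factors are independent, their multiplicative interaction can be tested with cases only. Additive interaction, and the mechanistic interaction for which it is a proxy, are generally thought to require controls or outside knowledge of main effects. We show that this is true when one of the two exposures is binary and false otherwise. Let $\rho_1\ge\rho_2\ge\cdots$ be the canonical correlations of G and E among cases. Under a positivity condition, the case distribution is compatible with additive risks if and only if $\rho_2=0$. Our main result is that, if no individual exhibits a sufficient cause interaction, then
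\[
\rho_1+2(\rho_2+\rho_3+\cdots)\le 1 .
\]
This inequality is sharp. It holds for exposures of any type, at any disease prevalence, without monotonicity and without a model for the outcome or the exposures. We prove a converse up to a universal constant. For exposures with $K$ levels, the inequality can establish mechanistic interaction from risk ratios of about $1+K^{-1/2}$, whereas the standard criterion needs a ratio above $2$, and no design can improve on this order. We give a test that is valid in finite samples and whose sample size is optimal in $K$ up to a logarithm. A second inequality, for many exposures, bounds from below the number of factors that must act in one sufficient cause.
\end{abstract}

\section{Introduction}

The usual reason to study additive gene (G)-environment (E) interaction is to learn whether the two factors take part in a common mechanism, or sufficient cause \cite{rothman}. For binary exposures, a positive relative excess risk due to interaction (RERI) establishes such synergism provided that neither exposure prevents disease in any individual. Without this monotonicity assumption, which data cannot verify, one needs $RERI>1$ \cite{vr}. Related conditions are available for three-level exposures \cite{v3}, for several binary exposures \cite{vrich}, for small tables by convex analysis \cite{ramsahai}, and for continuous exposures under monotonicity-type assumptions \cite{bd}. These conditions compare risks, and so they call for a cohort or for controls.

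Under G-E independence, multiplicative interaction can be assessed without controls \cite{piegorsch}. Independence also improves the power of tests of additive interaction \cite{han,liu,source}, but those tests still use controls. Tchetgen Tchetgen, Shi, Sofer and Wong \cite{source} characterized the additive null, for general exposures and an unrestricted outcome regression, by a moment condition among cases. They noted that this suggests a case-only test, but that the moment involves the population distribution of the exposures. They estimated that distribution from controls, using exposure models and a rare disease approximation. The closest case-only result on mechanism is due to VanderWeele, Hern\'andez-D\'iaz and Hern\'an \cite{vhh}. It concerns binary exposures and requires outside knowledge of the direction of their effects. Correlations among risk alleles in cases have also been used to detect disease heterogeneity, relative to logistic or liability threshold models \cite{buhmbox,clip}.

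In this paper we show that cases alone can refute both additivity and the absence of synergism, with main effects left entirely unrestricted. The result for additivity follows quickly from the moment condition of \cite{source}. The main result, Result 2, concerns synergism. To our knowledge it is the first case-only criterion for synergism that assumes nothing about the form or direction of the effects. We then show that, up to a constant factor, canonical correlations capture all the evidence that cases can provide. We also exhibit a family of populations in which the criterion is asymptotically as sensitive as complete knowledge of the risks. The remaining sections give a finite-sample test, treat more than two exposures, and allow for unmeasured population strata. Proofs are in the Appendix.

\section{A case-only characterization of no additive interaction}

Let $D$ denote disease status and let $A_1,A_2$ be two exposures that are independent in the population. They may be categorical, counts, continuous or vector valued. Write $\mu(a_1,a_2)=\Pr(D=1|a_1,a_2)$ and $\pi=\Pr(D=1)>0$. We use $\E$ for population expectations, and $\E_1,\Var_1,\Cov_1$ for moments among cases. The \emph{case distribution} is the law of $(A_1,A_2)$ given $D=1$. There is no additive interaction if $\mu(a_1,a_2)=b_1(a_1)+b_2(a_2)$ for some functions $b_1,b_2$.

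\subsection{Binary exposures}

For independent binary exposures, the characterization in \cite{source} reads $\E_1\{(A_1-\E A_1)(A_2-\E A_2)\}=0$, or equivalently
\[
\Cov_1(A_1,A_2)=-(\E_1A_1-\E A_1)(\E_1A_2-\E A_2).
\]
Without controls this is one equation in two unknown population means. As shown below, it has no testable content.

\subsection{More general exposures}

For bounded vector-valued functions $\phi=\phi(A_1)$ and $\psi=\psi(A_2)$, additivity and independence give $\E\{(\phi-\E\phi)(\psi-\E\psi)^T\mu\}=0$. Hence
\begin{equation}\label{rankone}
\Cov_1(\phi,\psi)=-(\E_1\phi-\E\phi)(\E_1\psi-\E\psi)^T .
\end{equation}
This matrix has rank at most one, whatever the population means may be.

To express the restriction, we use the canonical correlations of the case distribution \cite{lancaster}. Let $\rho_k$ be the supremum of the $k$th singular value of $\Cov_1(\phi,\psi)$ over all finite vectors $\phi,\psi$ with mean zero and identity covariance among cases. Singular values beyond the size of a matrix are taken to be zero. Enlarging $\phi$ and $\psi$ cannot decrease a singular value, so these suprema are approached simultaneously. For a finite case table $P$ with margins $p$ and $q$, the numbers $1,\rho_1,\rho_2,\dots$ are the singular values of the matrix $P(a_1,a_2)/\{p(a_1)q(a_2)\}^{1/2}$.

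\medskip\noindent\textbf{Result 1.} \emph{If there is no additive interaction, then $\rho_2=0$. Conversely, suppose that a distribution has $\rho_2=0$ and has a density, relative to the product of its margins, that is bounded away from zero and infinity. Then it is the case distribution of a population with independent exposures and no additive interaction.}
\medskip

The classical case-only test is a test of $\rho_1=0$, and its additive counterpart is thus a test of $\rho_2=0$. If one exposure is binary, then $\rho_2=0$ always. Mixing slightly with the product of the margins shows that every case distribution is then a total variation limit of those in Result 1. Hence no valid test has power above its level. Once both exposures take at least three values, the null is testable.

\section{Mechanistic interaction without monotonicity}

Let $U$ collect all other causes of disease, and let $D(a_1,a_2,u)\in\{0,1\}$ be the potential outcome of an individual with $U=u$. We assume that $A_1,A_2,U$ are mutually independent, which expresses G-E independence and the absence of confounding. Section 6 weakens this assumption. The individual exhibits \emph{synergism} if, for some exposure values,
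\[
D(a_1,a_2,u)=1,\qquad D(a_1',a_2,u)=D(a_1,a_2',u)=0 .
\]
This is the sufficient cause interaction of \cite{vr}, with no level designated as the reference. It therefore includes what is sometimes called antagonism.

An individual has no synergism exactly when the set of exposure pairs leaving him or her free of disease is a product set. The mechanistic null hypothesis is therefore
\begin{equation}\label{null}
H_0:\quad D=\max\{B_1(A_1,U_1),\,B_2(A_2,U_2)\},
\end{equation}
where $B_1,B_2$ are measurable binary functions and $U_1,U_2$ are functions of $U$. The background causes $U_1$ and $U_2$ of the two pathways may be arbitrarily dependent, and may both equal $U$. Let $\delta\in[0,1]$ be their maximal correlation, the supremum of the correlation between a function of $U_1$ and a function of $U_2$.

Every additive risk is compatible with $H_0$. To see this, shift $b_1,b_2$ by opposite constants so that both are nonnegative, take $U$ uniform on $(0,1)$, and put $B_1=I(U<b_1)$ and $B_2=I(U>1-b_2)$. So $H_0$ is also untestable from cases when an exposure is binary. But $H_0$ is much larger than the additive null, and it allows any number of nonzero canonical correlations. Our main result limits their total size.

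\medskip\noindent\textbf{Result 2.} \emph{Under $H_0$,}
\begin{equation}\label{delta}
\sum_{k\ge2}\rho_k\le\frac{\delta}{2}\,(1-\rho_1).
\end{equation}
\emph{In particular, synergism must be present whenever}
\begin{equation}\label{crit}
\rho_1+2\sum_{k\ge2}\rho_k>1 .
\end{equation}
\emph{For every $\delta\in[0,1]$ and $\rho\in(0,1)$, there are populations satisfying $H_0$ with maximal correlation $\delta$ along which $\rho_1\to\rho$ and $\sum_{k\ge2}\rho_k\to\delta(1-\rho)/2$.}
\medskip

When $\rho_1<1$, the index $2\sum_{k\ge2}\rho_k/(1-\rho_1)$ thus plays the part of RERI in a case-only study. It is zero under additivity, and a value above one establishes synergism. An intermediate value is a lower bound on how strongly the background causes must be correlated to explain the data without synergism.

The constant $1/2$ is easiest to understand if the population exposure distributions are known. Let $\{\phi_k\}$ and $\{\psi_k\}$ be centered and orthonormal \emph{in the population}. Each $\E_1(\phi_k\psi_k)$ is then one of the additive interaction moments of \cite{source}. Put $\beta_j=\Pr(B_j=1|U)$. Since $D=B_1+B_2-B_1B_2$, the Cauchy--Schwarz and Bessel inequalities give
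\begin{align*}
\pi\sum_k|\E_1(\phi_k\psi_k)|&=\sum_k\big|\E\{\E(\phi_kB_1|U)\,\E(\psi_kB_2|U)\}\big|\\
&\le\E\sqrt{\beta_1(1-\beta_1)\beta_2(1-\beta_2)}
\le\tfrac12\E\{\beta_1(1-\beta_2)+\beta_2(1-\beta_1)\}\le\frac{\pi}{2}.
\end{align*}
So without synergism, orthogonal additive interactions sum to at most $1/2$, however many there are. The difficulty in Result 2 is that the population distributions are unknown and may be far from the case margins. We handle this by representing the risk as a bilinear form on a Lorentz cone, a structure that reweighting the exposures does not disturb.

Two common biases do not invalidate criterion \eqref{crit}. If cases are enrolled with probability $s_1(A_1)s_2(A_2)$, the enrolled cases are those of another population satisfying $H_0$. If each exposure is misreported by cases, with independent errors that depend only on that exposure, then no $\rho_k$ increases, because conditional expectation is a contraction. It does not matter whether controls would have reported differently.

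\subsection{A converse}

We next ask how much evidence canonical correlations might miss. For a finite case table $P$ with positive entries, let $\Lambda(P)$ be the largest value of $\sum_{k\ge1}\rho_k$ over all tables proportional to $f(a_1)h(a_2)P(a_1,a_2)$, where $f$ and $h$ are probability vectors. This quantity depends only on the cross-product ratios of $P$, which are the multiplicative interaction parameters of $\mu$.

\medskip\noindent\textbf{Result 3.} \emph{If $\Lambda(P)>1$, every population with case table $P$ contains individuals with synergism. If $\Lambda(P)\le0.186$, some population with case table $P$ contains none.}
\medskip

Neither threshold depends on the size of the table. The second comes from Grothendieck's inequality, used as in Tsirelson's analysis of Bell inequalities \cite{tsirelson}. The link between causal interaction and Bell's inequality was pointed out in \cite{rvg}.

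\subsection{Failure of RERI-based criteria with weak effects}

The criterion $RERI>1$ requires one risk to exceed the sum of two others. It can never hold when all risk ratios are at most $2$. Criterion \eqref{crit} has no such limitation.

As an illustration, let $A_1$ record $2k$ binary variants and $A_2$ record $2k$ binary environmental factors, with each $A_j$ uniform over the nonzero vectors. Put $s=2^k$, so that each exposure has $K=s^2-1$ levels. Let the risk be $r$ when $A_1^TA_2$ is even and $Rr$ when it is odd, where $0<r\le1/(s+1)$ and $1\le R\le1/r$. Define
\[
R_0=1+\frac{s-1}{K-s},\qquad R_1=1+\frac{2K}{(2K-3)s-K-1}.
\]

\medskip\noindent\textbf{Result 4.} \emph{(a) In this family, \eqref{crit} holds if and only if $R>R_1$. If $R\le R_0$, the entire population distribution of $(A_1,A_2,D)$ is compatible with $H_0$. Both $R_0-1$ and $R_1-1$ equal $\{1+o(1)\}K^{-1/2}$.}

\emph{(b) Every $K\times K$ table of risks in $(0,3/4]$ whose largest risk ratio is at most $1+0.37K^{-1/2}$ is compatible with $H_0$.}
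\medskip

By (a), cases alone reveal synergism in this family at asymptotically the smallest effect at which an unlimited cohort could do so. Table 1 shows that the two thresholds are already close for small $k$. By (b), no pattern of risks improves on the order $K^{-1/2}$.

\begin{table}[ht]\centering
\begin{tabular}{lcccc}\hline
Binary components of each exposure & 4 & 6 & 8 & 10\\\hline
$RERI>1$ requires $R$ above & 2 & 2 & 2 & 2\\
Criterion \eqref{crit} requires $R$ above & 1.326 & 1.137 & 1.065 & 1.032\\
The risks are compatible with $H_0$ for $R$ up to & 1.273 & 1.127 & 1.063 & 1.031\\\hline
\end{tabular}
\caption{Risk ratio thresholds for the family in Result 4, rounded to three decimals.}
\end{table}

\section{A unified class of test statistics}

Suppose that $n=2N$ independent cases are observed. Choose vectors of functions $\phi(A_1)$ and $\psi(A_2)$, each of Euclidean norm at most one, with total dimension $d$. They may be indicators of categories, basis functions of continuous exposures, or scores learned from a separate sample. Let $Z_i$ stack $\phi$ and $\psi$ for case $i$, and set
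\[
\widehat\Sigma=\frac1{2N}\sum_{i=1}^N(Z_{2i}-Z_{2i-1})(Z_{2i}-Z_{2i-1})^T .
\]
Fix $\lambda>0$ and a level $\alpha\in(0,1)$. Let $\widehat r_k$ be the singular values of
$(\widehat\Sigma_{11}+\lambda I)^{-1/2}\widehat\Sigma_{12}(\widehat\Sigma_{22}+\lambda I)^{-1/2}$, and define
\[
\varepsilon=\Big\{\frac{11\log(2d/\alpha)}{N\lambda}\Big\}^{1/2},\qquad L_k=\max(\widehat r_k-2\varepsilon,0).
\]
We reject additivity if $L_2>0$, and we reject $H_0$ if $L_1+2\sum_{k\ge2}L_k>1$.

\medskip\noindent\textbf{Result 5.} \emph{(a) For every case distribution and every $N$, with probability at least $1-\alpha$, $L_k\le\rho_k$ for all $k$. The two tests therefore have joint type 1 error at most $\alpha$.}

\emph{(b) Suppose that each exposure has at most $K$ levels, each with probability at least $c/K$ among cases. Use the indicators of the levels and $\lambda=\eta c/K$, with $0<\eta\le1$. Then, on the same event, $L_k\ge\rho_k/(1+\eta)-4\varepsilon$ for all $k$.}

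\emph{(c) Let $K$ be a multiple of four, $0<\rho\le1/2$ and $n\rho^2\le K/40$. Any level $\alpha$ test of either null based on $n$ cases has power below $\alpha+0.06$ against some $K\times K$ table with uniform margins and $\rho_1=\rho_2=\rho$. This holds even if the population exposure distributions are known.}
\medskip

For fixed $c$, part (b) with $\eta=1$ shows that $O\{K\log(K/\alpha)/\rho_2^2\}$ cases suffice to reject additivity with probability $1-\alpha$. By (c), this is optimal up to the logarithm. If $\rho_1+2(\rho_2+\dots+\rho_\ell)\ge1+3\eta$, then $O\{K\ell^2\log(K/\alpha)/\eta^3\}$ cases suffice to reject $H_0$. Part (c) with $\rho=0.4$ shows that the factor $K$ is necessary here as well. Both tests can thus succeed when most of the $K^2$ cells are empty.

\section{More than two exposures}

With many exposures, cases are informative even if every exposure is binary. Let $A_1,\dots,A_m,U$ be mutually independent, as for unlinked variants together with independent environmental factors. Say that the mechanism has \emph{order at most $w$} if, whenever $D(a,u)=1$, there is a set $S$ of at most $w$ exposures such that $D(a',u)=1$ for every $a'$ agreeing with $a$ on $S$. In words, every case completes a sufficient cause involving at most $w$ of the exposures. The number of sufficient causes is unrestricted. For $m=2$ and $w=1$ this is $H_0$.

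Let $\tau_{jk}$ be the total variation distance between the case distribution of $(A_j,A_k)$ and the product of its margins. For binary exposures, $\tau_{jk}=2|\Cov_1(A_j,A_k)|$.

\medskip\noindent\textbf{Result 6.} \emph{If the mechanism has order at most $w$, then}
\[
\sum_{j<k}\tau_{jk}\le2w^2 .
\]
\emph{For each $w\ge1$ the sum can be arbitrarily close to $2w^2-w$, so the constant $2$ cannot be lowered.}
\medskip

For scores $\phi_j(A_j)\in[0,1]$ we have $|\Cov_1(\phi_j,\phi_k)|\le\tau_{jk}/2$, and hence
\[
\Big|\Var_1\Big(\sum_j\phi_j\Big)-\sum_j\Var_1(\phi_j)\Big|\le2w^2 .
\]
The bound does not involve $m$. If the dispersion of a count of risk factors among cases departs from its value under independence by an amount of order $m$, then some sufficient cause must involve at least of order $\sqrt m$ factors. Bounds of order $w$ and $w^2$ on the first two Fourier levels of Boolean formulas of width $w$ are well known for fair bits \cite{boppana,tal}. Result 6 is a version conditional on disease, valid at any prevalence and for any exposure distributions.

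\section{Relaxing the independence assumption}

All of the above applies within levels of measured covariates. Some unmeasured stratification can also be tolerated. Suppose that $A_1,A_2,U$ are independent only given an unobserved variable with $J$ levels, such as ancestry group. This variable may affect both exposures and the disease with arbitrary strength.

\medskip\noindent\textbf{Result 7.} \emph{If there is no additive interaction within strata, then $\rho_{2J}=0$. If $H_0$ holds within strata, then $\sum_{k\ge2J}\rho_k\le J/2$, and this constant is sharp.}
\medskip

Here the $\rho_k$ are those of the pooled cases, so the confidence bounds $L_k$ give valid tests without reconstructing the strata.

\section{Conclusion}

Under G-E independence, three notions of no interaction correspond to three restrictions on the same sequence of numbers. Multiplicative risks give $\rho_1=0$, additive risks give $\rho_2=0$, and the absence of synergism gives $\rho_1+2\sum_{k\ge2}\rho_k\le1$. Each can be tested without controls, exposure models or a rare disease approximation.

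The approach does not replace case-control methods such as that of \cite{source}. Cases alone carry no evidence when risks are exactly multiplicative. A single small product term in a log-linear risk model affects $\rho_2$ only at second order. Criterion \eqref{crit} needs either strong interaction or interaction spread over many directions, so it is best suited to exposures with many components. The confidence bounds of Section 4 are conservative, and we have not evaluated them on real data. Finally, Result 3 leaves a gap between $0.186$ and $1$, and we have not obtained an exact description of the case distributions compatible with $H_0$.

\appendix
\section*{Appendix}

We write $\|\cdot\|_*$ for the sum of the singular values of a matrix. We repeatedly use the fact that, if $\Gamma=\Gamma_1+\Gamma_2$ and $\Gamma_1$ has rank at most $j$, then the singular values of $\Gamma$ after the first $j$ sum to at most $\|\Gamma_2\|_*$.

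\paragraph{Proof of Result 1.}
The first claim follows from \eqref{rankone}, since bounded functions are dense among square integrable ones.

For the converse, $\rho_2=0$ means that the density is $1+x(a_1)y(a_2)$, where $x$ and $y$ have mean zero under the margins. If $xy=0$, take a constant risk. Otherwise $x$ and $y$ are bounded, and $1+xy\ge c>0$ almost everywhere. Let $s_0>0$ be the essential supremum of $y$. Then $1+s_0x\ge c$, so there is $s>s_0$ with $1+sx\ge c/2$. Now
\[
1+xy=(1+sx)(s-y)\Big\{\frac1{s-y}-\frac{x}{1+sx}\Big\}.
\]
Let the exposures be independent, with densities $1+sx$ and $1-y/s$ relative to the given margins. The expression in braces is additive, positive and bounded. Take a small multiple of it as the risk. $\square$

\paragraph{Proof of Result 2.}
Step 2 below is similar to the Gill--Massar information bound \cite{gm}, and Step 3 is a cross-ratio argument in the manner of Birkhoff \cite{birkhoff}. Other connections between Lorentz cones and matrix norms appear in \cite{lpmh,ba}. No result from these papers is needed.

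\smallskip\noindent\emph{Step 1: representing the risk.}
Put $b_j(a)=\E B_j(a,U_j)$, $\bar b_j=\E b_j(A_j)$ and $\kappa=\delta/2$. If $\bar b_1=0$ or $\bar b_2=0$, the risk depends on one exposure only and every $\rho_k$ is zero. So assume that both are positive.

Let $\mathcal H$ be the Hilbert space of square integrable functions of $U_1$. We may take it to be separable, since $B_1$ involves only countably many events of $U_1$. For $v=(v_0,v_1,v')$ and $z=(z_0,z_1,z')$ in $\mathbb R^2\times\mathcal H$, define
\[
\ell(v,z)=v_0z_1+v_1z_0,\qquad [v,z]=\ell(v,z)-2\langle v',z'\rangle,\qquad M(v,z)=\ell(v,z)-2\kappa\langle v',z'\rangle .
\]
Let $\mathcal C=\{v:v_0,v_1\ge0,\ [v,v]\ge0\}$. For $v,z\in\mathcal C$ we have $2|\langle v',z'\rangle|\le2(v_0v_1z_0z_1)^{1/2}\le\ell(v,z)$. Therefore
\begin{equation}\label{sandwich}
0\le(1-\kappa)\ell(v,z)\le M(v,z)\le(1+\kappa)\ell(v,z).
\end{equation}
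Suppressing the arguments $a_1,a_2$ of $b_j$ and $B_j$, define
\[
x(a_1)=\big(1-\tfrac12b_1,\ b_1,\ B_1-b_1\big),\qquad
y(a_2)=\big(1-\tfrac12b_2,\ b_2,\ \delta^{-1}\E(B_2-b_2|U_1)\big),
\]
with $y'=0$ if $\delta=0$. Then $\langle x',x'\rangle=b_1(1-b_1)\le x_0x_1$. By the definition of maximal correlation, $\langle y',y'\rangle\le b_2(1-b_2)\le y_0y_1$. Thus $x$ and $y$ take values in $\mathcal C$, and
\[
M\{x(a_1),y(a_2)\}=b_1+b_2-b_1b_2-\Cov\{B_1(a_1,U_1),B_2(a_2,U_2)\}=\mu(a_1,a_2).
\]
Let $\bar x=\E x(A_1)$ and $\bar y=\E y(A_2)$, so that $M(\bar x,\bar y)=\pi$. By Jensen's inequality, $\langle\bar x',\bar x'\rangle\le\bar b_1(1-\bar b_1)<\bar x_0\bar x_1$. Hence $[\bar x,\bar x]>0$, and likewise $[\bar y,\bar y]>0$.

\smallskip\noindent\emph{Step 2: a bound on total variance.}
Let $S_1=\{\xi:M(\xi,\bar y)=0\}$ and $S_2=\{\zeta:M(\bar x,\zeta)=0\}$. We claim that $-[\cdot,\cdot]$ is an inner product on each. Indeed $M(\xi,\bar y)=[\xi,z]$ for $z=(\bar y_0,\bar y_1,\kappa\bar y')$, and $[z,z]\ge[\bar y,\bar y]>0$. If a nonzero $\xi\in S_1$ had $[\xi,\xi]\ge0$, the form would be nonnegative on the plane spanned by $\xi$ and $z$. That plane contains a nonzero $v$ with $v_0+v_1=0$, and any such $v$ has $[v,v]<0$, a contradiction. The same argument applies to $S_2$. Write $\|\xi\|^2=-[\xi,\xi]$ on these spaces.

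The case margin of $A_1$ has density $M\{x(a_1),\bar y\}/\pi$ relative to its population law. This density is bounded below, by \eqref{sandwich} and $x_0\ge1/2$. Define the bounded random vectors
\[
X=\frac{\pi\,x(A_1)}{M\{x(A_1),\bar y\}},\qquad Y=\frac{\pi\,y(A_2)}{M\{\bar x,y(A_2)\}} .
\]
For square integrable $\phi$ we have $\E_1(\phi X)=\E\{\phi\,x(A_1)\}$. In particular $\E_1X=\bar x$. Since $M(X,\bar y)=\pi$, the vector $X-\bar x$ lies in $S_1$. Since $X\in\mathcal C$,
\[
\E_1\|X-\bar x\|^2=[\bar x,\bar x]-\E_1[X,X]\le[\bar x,\bar x].
\]
The analogous statements hold for $Y$.

Now take finite systems $\{\phi_i\}$ and $\{\psi_j\}$ that are centered and orthonormal among cases, and put
\[
\xi_i=\frac{\E_1\{\phi_i(X-\bar x)\}}{[\bar x,\bar x]^{1/2}}\in S_1,\qquad
\zeta_j=\frac{\E_1\{\psi_j(Y-\bar y)\}}{[\bar y,\bar y]^{1/2}}\in S_2 .
\]
Bessel's inequality gives
\begin{equation}\label{bessel}
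\sum_i\|\xi_i\|^2\le1,\qquad\sum_j\|\zeta_j\|^2\le1 .
\end{equation}
Let $Q=\pi^{-1}([\bar x,\bar x][\bar y,\bar y])^{1/2}M$. By independence of the exposures, the cross-covariance matrix $\Gamma$ has entries
\[
\Gamma_{ij}=\E_1(\phi_i\psi_j)=\pi^{-1}M\{\E(\phi_ix),\E(\psi_jy)\}=Q(\xi_i,\zeta_j).
\]

\smallskip\noindent\emph{Step 3: two bounds on $Q$.}
We show that unit vectors $\xi\in S_1$ and $\zeta\in S_2$ satisfy
\begin{equation}\label{two}
|Q(\xi,\zeta)|\le1,\qquad\text{and}\qquad|Q(\xi,\zeta)|\le\kappa\ \text{ if }\ \xi_0\bar x_1=\xi_1\bar x_0 .
\end{equation}
The quadratic $[\bar x+s\xi,\bar x+s\xi]=[\bar x,\bar x]+2s[\bar x,\xi]-s^2$ has roots $-s_1<0<s_2$, with $s_1s_2=[\bar x,\bar x]$. Between the roots, the first two coordinates of $\bar x+s\xi$ have a positive product and so cannot change sign. Thus $\bar x+s\xi\in\mathcal C$ for $s\in[-s_1,s_2]$. Similarly, $\bar y+t\zeta\in\mathcal C$ on an interval $[-t_1,t_2]$ with $t_1t_2=[\bar y,\bar y]$.

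Put $c=M(\xi,\zeta)/\pi$. After changing the sign of $\zeta$ if necessary, $c\ge0$. Then
\[
M(\bar x+s\xi,\bar y+t\zeta)=\pi(1+cst),\qquad q:=Q(\xi,\zeta)=c\,(s_1s_2t_1t_2)^{1/2}.
\]
By \eqref{sandwich}, both $1-cs_1t_2$ and $1-cs_2t_1$ are nonnegative, which gives $q\le1$. The arithmetic-geometric mean inequality gives
\[
\Pi_+:=(1+cs_1t_1)(1+cs_2t_2)\ge(1+q)^2,\qquad
\Pi_-:=(1-cs_1t_2)(1-cs_2t_1)\le(1-q)^2 .
\]
Suppose now that $\xi_0\bar x_1=\xi_1\bar x_0$, so that $(\xi_0,\xi_1)=\theta(\bar x_0,\bar x_1)$ for some $\theta$. Then
\[
\ell(\bar x+s\xi,\bar y+t\zeta)=(1+s\theta)\,\ell(\bar x,\bar y+t\zeta)
\]
is a function of $s$ times a function of $t$. Its product over two opposite corners of $[-s_1,s_2]\times[-t_1,t_2]$ therefore equals its product over the other two. Applying \eqref{sandwich} at the four corners yields $(1-\kappa)^2\Pi_+\le(1+\kappa)^2\Pi_-$. Hence $(1-\kappa)(1+q)\le(1+\kappa)(1-q)$, that is, $q\le\kappa$. This proves \eqref{two}.

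\smallskip\noindent\emph{Step 4: the inequality.}
Restrict $Q$ to the spans of the $\xi_i$ and the $\zeta_j$, which we may assume nonzero. The condition in \eqref{two} is a single linear constraint. By the min-max principle, the first singular value of the restricted form is at most $1$ and the second is at most $\kappa$.

Let $e_1,e_2$ be leading left and right singular vectors. Let $g^2$ be the sum of the squared components of the $\xi_i$ along $e_1$, and $h^2$ that of the $\zeta_j$ along $e_2$, with $g,h\ge0$. Put $\gamma=\{(1-g^2)(1-h^2)\}^{1/2}$, so that $gh+\gamma\le1$ by Cauchy--Schwarz. Splitting off the leading singular term of $Q$ gives $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_1$ has rank at most one and $\|\Gamma_1\|_*\le gh$. By \eqref{bessel}, $\Gamma_2$ is a product of three matrices. The outer two have Frobenius norms at most $(1-g^2)^{1/2}$ and $(1-h^2)^{1/2}$, and the middle one has operator norm at most $\kappa$. Hence $\|\Gamma_2\|_*\le\kappa\gamma$.

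The singular values $\sigma_k$ of $\Gamma$ thus satisfy $\sum_{k\ge1}\sigma_k\le gh+\kappa\gamma$ and $\sum_{k\ge2}\sigma_k\le\kappa\gamma$. Consequently
\[
\kappa\sigma_1+\sum_{k\ge2}\sigma_k=\kappa\sum_{k\ge1}\sigma_k+(1-\kappa)\sum_{k\ge2}\sigma_k\le\kappa(gh+\gamma)\le\kappa .
\]
Taking the supremum over the orthonormal systems proves \eqref{delta}.

\smallskip\noindent\emph{Step 5: sharpness.}
Fix $c>0$. Let each exposure take a special value $*$ with probability $c/K$, and otherwise be uniform on $\{1,\dots,K\}$. Let $U_1$ be uniform on $\{1,\dots,K\}$. Let $U_2$ equal $U_1$ with probability $\delta$ and otherwise be an independent uniform draw, so that the maximal correlation is $\delta$. Put $B_j=I(A_j\in\{*,U_j\})$. The risk is one if either exposure is $*$, and otherwise it is
\[
\frac2K-\frac{1-\delta}{K^2}-\frac\delta K\,I(a_1=a_2).
\]
By symmetry, the canonical functions are the centered indicator of $*$ and the $K-1$ contrasts among the other levels. As $K\to\infty$, a case has $A_j=*$ with probability tending to $c/(2c+2)$, and has both exposures equal to $*$ with probability tending to zero. The correlation of the two indicators therefore tends to $-c/(c+2)$. Each contrast has canonical correlation
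\[
\frac{(\delta/K)\Pr(A_2=1)}{\Pr(D=1|A_1=1)}=\frac{\delta+o(1)}{(c+2)K}.
\]
So $\rho_1\to c/(c+2)$ and $\sum_{k\ge2}\rho_k\to\delta/(c+2)$. Choose $c=2\rho/(1-\rho)$. $\square$

\paragraph{Proof of Result 3.}
Reweighting the case table by $f(a_1)h(a_2)$ amounts to reweighting the two population exposure distributions, which preserves $H_0$. So Result 2 gives $\Lambda(P)\le1$ under $H_0$.

For the converse, let $\gamma_2(T)$ be the least value of $\max_a\|x_a\|\max_b\|y_b\|$ over factorizations $T(a,b)=\langle x_a,y_b\rangle$ of a matrix $T$. For probability vectors $p,q$, put $F(p,q;T)=\|\diag(p)^{1/2}T\diag(q)^{1/2}\|_*$. We use two published facts.
\begin{itemize}
\item[(i)] $\gamma_2(T)=\max_{p,q}F(p,q;T)$ \cite{lss}.
\item[(ii)] If $\gamma_2(T)\le1/1.783$, there are random vectors $\sigma,\sigma'$ with entries $\pm1$ such that $T(a,b)=\E(\sigma_a\sigma'_b)$. This is Grothendieck's inequality with Krivine's bound \cite{krivine}.
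\end{itemize}
Suppose that $\gamma_2(T)\le0.186$. Apply (ii) to $-3T$, and multiply both sign vectors by a common independent fair sign so that they have mean zero. Let disease occur unless $\sigma_{a_1}=\sigma'_{a_2}=-1$. This population satisfies $H_0$ and has risk $\tfrac34(1+T)$. Adding immune individuals, we conclude that
\begin{equation}\label{groth}
\mu_0(1+T)\text{ is compatible with }H_0\text{ whenever }\gamma_2(T)\le0.186\text{ and }0<\mu_0\le\tfrac34 .
\end{equation}

It remains to rescale $P$ into this form. For probability vectors $f,h$, put $r=Ph$, $c=P^Tf$ and $z=f^TPh$, all of which are positive. Define
\[
T_{f,h}(a,b)=\frac{zP(a,b)}{r(a)c(b)}-1 .
\]
The table proportional to $f(a)h(b)P(a,b)$ has margins $fr/z$ and $hc/z$, where products are entrywise. Its canonical correlations sum to $F(fr/z,hc/z;T_{f,h})$.

The function $F$ is continuous, and it is jointly concave in $(p,q)$. Indeed, for positive $p,q$ it is the minimum of $\frac12\sum_ap_a\|x_a\|^2+\frac12\sum_bq_b\|y_b\|^2$ over factorizations of $T$, and concavity extends to the boundary by continuity. Send each quadruple $(f,h,p,q)$ of probability vectors to the set of quadruples $(f',h',p',q')$ in which $f'\propto p/r$, $h'\propto q/c$, and $(p',q')$ maximizes $F(\cdot,\cdot\,;T_{f,h})$. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point. There $p=fr/z$ and $q=hc/z$, so by (i),
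\[
\gamma_2(T_{f,h})=F(fr/z,hc/z;T_{f,h})\le\Lambda(P)\le0.186 .
\]
Take the risk in \eqref{groth} with $T=T_{f,h}$, and independent exposures with distributions proportional to $r$ and $c$. The resulting case table is $P$. $\square$

\paragraph{Proof of Result 4.}
(a) Let $H(a_1,a_2)=(-1)^{a_1^Ta_2}$ and $t=(R-1)/(R+1)$, so that the risk is proportional to $1-tH$. The matrix $H$ is symmetric, has row sums $-1$, and satisfies $H^2=s^2I-\mathbf 1\mathbf 1^T$. The case margins are therefore uniform, and all $K-1$ canonical correlations equal $ts/(K+t)$. Criterion \eqref{crit} becomes $(2K-3)ts>K+t$, which is $R>R_1$.

Next let $U$ be a uniformly random $k$-dimensional subspace of $\mathbb F_2^{2k}$, and put $B_1=I(a_1\in U)$ and $B_2=I(a_2\in U^\perp)$. Each event has probability $1/(s+1)$. They are disjoint when $a_1^Ta_2$ is odd. Given $a_1\in U$, the space $U^\perp$ is a uniformly random $k$-dimensional subspace of $a_1^\perp$. It contains a given nonzero element of $a_1^\perp$ with probability $(s-1)/(s^2/2-1)$. The risks for odd and even pairs are thus
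\[
\frac2{s+1}\qquad\text{and}\qquad r_0=\frac2{s+1}\Big(1-\frac{s-1}{s^2-2}\Big)\ge\frac1{s+1},
\]
and their ratio is $R_0$. For $R\le R_0$, give this population weight $\theta=(R-1)r/\{(R_0-1)r_0\}\le r/r_0$. Give weight $r-\theta r_0$ to individuals who always develop disease. The two weights sum to at most $r/r_0\le1$, and we make everyone else immune. The risks are now $r$ and $Rr$, and $H_0$ holds. The expansions of $R_0$ and $R_1$ follow from $K=s^2-1$.

(b) Write the risk as $\mu_0(1+T)$, where $\mu_0$ is the midpoint of its range. Then $|T|\le0.185K^{-1/2}$ entrywise. Factoring $T$ through its rows and the coordinate vectors gives $\gamma_2(T)\le0.185$, and \eqref{groth} applies. $\square$

\paragraph{Proof of Result 5.}
(a) Let $\Sigma=\Var_1(Z)$, and define $r_k$ like $\widehat r_k$ with $\Sigma$ in place of $\widehat\Sigma$. Then $r_k\le\rho_k$. It suffices to show that, with probability at least $1-\alpha$,
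\begin{equation}\label{close}
|\widehat r_k-r_k|\le2\varepsilon\quad\text{for all }k .
\end{equation}
This is trivial if $\varepsilon\ge1/2$, so assume $\varepsilon<1/2$.

We use the matrix Bernstein inequality \cite[Theorem 1.4]{tropp}. For independent centered symmetric $d\times d$ matrices $X_i$ with $\|X_i\|\le b$ and $\|\sum_i\E X_i^2\|\le v$, it gives
\[
\Pr\Big(\Big\|\sum_iX_i\Big\|\ge t\Big)\le2d\exp\Big(-\frac{t^2}{2v+2bt/3}\Big).
\]
Put $V_i=(\Sigma+\lambda I)^{-1/2}(Z_{2i}-Z_{2i-1})/\sqrt2$, so that $\|V_i\|^2\le4/\lambda$. Apply the inequality to $X_i=V_iV_i^T-\E_1(V_iV_i^T)$ with $b=4/\lambda$, $v=Nb$ and $t=N\varepsilon$. Except with probability at most $2d\exp(-3N\lambda\varepsilon^2/32)\le\alpha$,
\[
(1-\varepsilon)(\Sigma+\lambda I)\preceq\widehat\Sigma+\lambda I\preceq(1+\varepsilon)(\Sigma+\lambda I).
\]
The same ordering then holds for the block diagonal parts. For $k$ up to the smaller block dimension, $1-r_k$ is the $k$th smallest eigenvalue of $\Sigma+\lambda I$ relative to its block diagonal part, and similarly for $1-\widehat r_k$. By the min-max principle, each of these two numbers is at least $(1-\varepsilon)/(1+\varepsilon)\ge1-2\varepsilon$ times the other. Both lie in $[0,1]$, so \eqref{close} follows.

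(b) Represent a centered function of $A_j$ by its vector $v$ of values. Then $v^T\Sigma_{jj}v\ge(c/K)\|v\|^2$, and so $v^T(\Sigma_{jj}+\lambda I)v\le(1+\eta)v^T\Sigma_{jj}v$. Applying this on the spans of the canonical functions gives $r_k\ge\rho_k/(1+\eta)$. Now use \eqref{close}.

(c) Divide the levels of $A_1$ into $b=K/4$ blocks of four. On each block set $x_1=\pm(1,1,-1,-1)$ and $x_2=\pm(1,-1,1,-1)$, with all signs independent and fair. Define $y_1,y_2$ for $A_2$ independently in the same way. The density $p=1+\rho(x_1y_1+x_2y_2)$, relative to the uniform table, has uniform margins and $\rho_1=\rho_2=\rho$. It is the case distribution for uniform exposures and risk $p/2$. The uniform table arises from the same exposures with constant risk, which satisfies both nulls.

Let $\chi^2$ be the chi-squared divergence between the law of $n$ cases, averaged over the signs, and its law under the uniform table. Let $W_1,\dots,W_4$ be independent averages of $b$ fair signs. The usual second moment calculation gives
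\[
1+\chi^2=\E\{1+\rho^2(W_1W_2+W_3W_4)\}^n\le\{\E\exp(n\rho^2W_1W_2)\}^2 .
\]
Since $\E e^{tW_j}\le e^{t^2/(2b)}$, replacing $W_1$ and then $W_2$ by independent $N(0,1/b)$ variables can only increase the last expectation. Hence $1+\chi^2\le\{1-(n\rho^2/b)^2\}^{-1}\le100/99$. The total variation distance is at most $\frac12(1/99)^{1/2}<0.06$, so the average power is below $\alpha+0.06$. $\square$

\paragraph{Proof of Result 6.}
Let $A'$ be an independent copy of the exposure vector. Keeping $U$ fixed, let $D^j$ be the outcome when $A_j$ is replaced by $A_j'$, and $D^{jk}$ the outcome when both $A_j$ and $A_k$ are replaced. Put $\Delta_{jk}=D-D^j-D^k+D^{jk}$. The case densities of $A_j$ and $(A_j,A_k)$, relative to the population, are $p_j=\E(D|A_j)/\pi$ and $p_{jk}=\E(D|A_j,A_k)/\pi$. They satisfy
\[
p_{jk}-p_jp_k=\pi^{-1}\E(\Delta_{jk}|A_j,A_k)-(p_j-1)(p_k-1),\qquad p_j-1=\pi^{-1}\E(D-D^j|A_j).
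\]
Since $2\tau_{jk}=\E|p_{jk}-p_jp_k|$, it follows that
\begin{equation}\label{tv}
2\sum_{j<k}\tau_{jk}\le\frac1\pi\sum_{j<k}\E|\Delta_{jk}|+\frac12\Big(\frac1\pi\sum_j\E|D-D^j|\Big)^2 .
\end{equation}
On the event $D=1$, take a sufficient set $S$ of size at most $w$, and let $\nu$ be the number of $j$ with $D^j=0$. All such $j$ lie in $S$, so $\nu\le w$. By exchangeability, $\sum_j\E|D-D^j|=2\pi\E_1\nu$.

Regard $D,D^j,D^{jk},D^k$ as the successive corners of a square. Call a corner type I if it equals one and both its neighbors equal zero. Call it type II if it and both neighbors equal one and the opposite corner equals zero. Checking the possible patterns shows that $|\Delta_{jk}|$ is the number of corners of type I or II. Swapping $A_j$ with $A_j'$, or $A_k$ with $A_k'$, preserves the joint law. Hence $\E|\Delta_{jk}|$ is four times the probability that the corner $D$ has one of these types.

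When $D=1$, this corner has type I for exactly $\nu(\nu-1)/2$ pairs. If it has type II for $\{j,k\}$, then $D^{jk}=0$, so one of the pair, say $j$, lies in $S$. As $D^j=1$, there are at most $w-\nu$ choices of $j$. Given $j$, fix a sufficient set of size at most $w$ for the exposure vector that defines $D^j$. It must contain $k$, which leaves at most $w$ choices. Substituting in \eqref{tv} and using $(\E_1\nu)^2\le\E_1\nu^2$, we obtain
\[
\sum_{j<k}\tau_{jk}\le\E_1\{\nu(\nu-1)+2w(w-\nu)+\nu^2\}=2w^2-\E_1\{\nu(2w+1-2\nu)\}\le2w^2 .
\]

For the second claim, take $b$ disjoint groups of $w$ binary exposures, each present with probability $\theta$. Let disease occur when all members of some group are present. As $\theta\to0$, a case carries exactly one group, chosen uniformly, and no other exposure. Covariances then tend to $1/b-1/b^2$ within groups and $-1/b^2$ between groups. So $\sum_{j<k}\tau_{jk}\to(2w^2-w)(1-1/b)$, and we let $b\to\infty$. $\square$

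\paragraph{Proof of Result 7.}
Let $\phi,\psi$ be orthonormal among the pooled cases, each with first component $1$. The singular values of $\Gamma=\E_1(\phi\psi^T)$ approach $1,\rho_1,\rho_2,\dots$ as these systems are enlarged. Let $\omega_l$ be the fraction of cases in stratum $l$, and use a superscript $l$ for moments among those cases. Then
\[
\Gamma=\sum_{l=1}^J\omega_l\big\{(\E_1^l\phi)(\E_1^l\psi)^T+\Cov_1^l(\phi,\psi)\big\}.
\]
We have $\omega_l\Var_1^l(\phi)\preceq I$ and $\omega_l\Var_1^l(\psi)\preceq I$. So the singular values of $\omega_l\Cov_1^l(\phi,\psi)$ are at most the corresponding canonical correlations of stratum $l$.

Under additivity each summand has rank at most two, by Result 1, and therefore $\rho_{2J}=0$. Under $H_0$, Result 2 shows that each summand is a matrix of rank at most two plus one with $\|\cdot\|_*\le1/2$. The singular values of $\Gamma$ after the first $2J$ then sum to at most $J/2$, which is the stated bound.

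For sharpness, let the strata be $J$ copies of the population in Step 5 of the proof of Result 2, with $\delta=1$, on disjoint sets of exposure levels. The pooled canonical correlations are $J-1$ ones together with those of every stratum. Hence $\sum_{k\ge2J}\rho_k\to J/(c+2)$ as $K\to\infty$, and we let $c\to0$. $\square$

\end{document}
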